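\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathfrak{M}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the phase transition for the elephant random walk
with proportional recent memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the elephant random walk whose $n$th step is drawn from its
$\max\{\lfloor cn\rfloor,1\}$ latest steps, where $c\in(0,1)$. Hu and Xue recently
proved that this walk is diffusive, critical or superdiffusive according as the
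reinforcement parameter is below, at or above $p_c=(3+\sqrt{1-c})/4$. We give a short
and elementary proof of their theorem, including the limiting variances and the almost
sure and $L^2$ convergence. The walk is written as an explicitly weighted sum of
martingale differences plus a remainder. The coefficients of the remainder are errors
of Riemann sums, and one deterministic bound on them serves in all three regimes.
\end{abstract}

\section{Introduction and main result}

Sch\"utz and Trimper \cite{ST} proposed the elephant random walk (ERW) as a model of
motion with long memory. Fix $p\in(0,1)$ and, for each $n\ge2$, a nonempty memory set
$\M_n\subset\{1,\dots,n-1\}$. The first step $X_1$ equals $1$ or $-1$ with probability
$1/2$ each. At time $n\ge2$ an index $U_n$ is chosen uniformly from $\M_n$, and
\[
X_n=\begin{cases}
+X_{U_n}, & \text{with probability } p,\\
-X_{U_n}, & \text{with probability } 1-p,
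\end{cases}
\]
all choices of indices and signs being independent. The position of the walk is
$S_n=X_1+\dots+X_n$, with $S_0=0$.

In the classical model $\M_n=\{1,\dots,n-1\}$. The order of $S_n$ is then $\sqrt n$ for
$p<3/4$, $\sqrt{n\log n}$ for $p=3/4$, and $n^{2p-1}$ for $p>3/4$; see
\cite{BB,Bercu,CGS}. The threshold stays at $3/4$ when the memory is a growing initial
segment of the past \cite{AE,GS22}. When the memory consists of a fixed number of the
latest steps, the walk is diffusive for every $p$ \cite{BenAri,GS21}.

Hu and Xue \cite{HX} treated a window of latest steps whose length is proportional to
time:
\begin{equation}\label{memory}
\M_n=\{n-m_n,\dots,n-1\},\qquad m_n=\max\{\lfloor cn\rfloor,1\},\qquad c\in(0,1).
\end{equation}
Their result involves the fundamental solution $w$ of a delay equation. This is the
function that vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ with $w(0)=1$, and
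satisfies
\begin{equation}\label{dde}
w'(t)=\frac{2p-1}{c}\big(w(t)-w(t+\log(1-c))\big),\qquad t>0,\quad t\ne-\log(1-c).
\end{equation}
The purpose of this paper is to give a simpler proof of their theorem, which we now state.

\begin{thm}[Hu and Xue \cite{HX}]\label{main}
Let $S_n$ be the ERW with memory \eqref{memory}, and put $p_c=(3+\sqrt{1-c})/4$.
\begin{enumerate}
\item[$(1)$] (Diffusive regime) For $0<p<p_c$,
\[
\frac{S_n}{\sqrt n}\xrightarrow{\ d\ }N(0,\sigma^2(c,p)),\qquad
\sigma^2(c,p)=\int_0^\infty w^2(u)e^{-u}\,du\in(0,\infty).
\]
\item[$(2)$] (Critical regime) For $p=p_c$,
\[
\frac{S_n}{\sqrt{n\log n}}\xrightarrow{\ d\ }N(0,\sigma_c^2),\qquad
\sigma_c^2=\Big(1+\frac{(1-c+\sqrt{1-c})\log(1-c)}{2c}\Big)^{-2}.
\]
\item[$(3)$] (Superdiffusive regime) For $p_c<p<1$, the equation
\begin{equation}\label{char}
z=\frac{2p-1}{c}\big(1-(1-c)^z\big)
\end{equation}
has exactly one positive root $\rho$. This root lies in $(1/2,1)$, and $S_n/n^\rho$
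converges a.s.\ and in $L^2$ to a random variable $W$.
\end{enumerate}
\end{thm}

\begin{rem}
The proof also gives the series \eqref{W} for $W$. From it we deduce in
Remark~\ref{nondeg} that $W$ is not constant, so $n^\rho$ is the true scale in (3).
\end{rem}

The proof in \cite{HX} starts from an exact expansion $S_n=\sum_k w_{n,k}\ep_k$ in
martingale differences, with recursively defined weights. Most of the work there goes into
comparing $w_{n,k}$ with $w(\log(n/k))$, by interpolation and a perturbed delay equation,
and into expanding $w$, by the Lambert function and contour integration. We avoid both
tasks. We use $w(\log(n/k))$ itself as the weight, so that the exact weights never have to
be estimated. What we need to know about $w$ follows from a geometric series.

Section~\ref{sec2} gives the decomposition of $S_n$ and says which ideas come from earlier
work. Section~\ref{sec3} contains three deterministic lemmas, and Section~\ref{sec4}
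derives Theorem~\ref{main} from them. No result of \cite{HX} is used. The only
outside results needed, beyond elementary analysis, are the textbook martingale theorems
stated at the start of Section~\ref{sec4}.

We write $I(E)$ for the indicator of $E$, $\|\cdot\|_2$ for the $L^2$ norm, and
$\xrightarrow{d}$ for convergence in distribution. The letter $C$ stands for finite
positive constants that depend only on $c$ and $p$ and may change from line to line.

\section{Martingale approximation and proof strategy}\label{sec2}

Put
\[
a=2p-1,\qquad q=1-c,\qquad L=-\log q .
\]
Let $\F_k=\sigma(X_1,\dots,X_k)$, with $\F_0$ trivial, and let
$\mu_k=\E(X_k\mid\F_{k-1})$ and $\ep_k=X_k-\mu_k$. Then $\mu_1=0$ and
\begin{equation}\label{mu}
\mu_j=\frac a{m_j}\sum_{k\in\M_j}X_k=\frac a{m_j}(S_{j-1}-S_{j-m_j-1}),\qquad j\ge2 .
\end{equation}
The $\ep_k$ are martingale differences with $|\ep_k|\le2$ and
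$\E(\ep_k^2\mid\F_{k-1})=1-\mu_k^2$. Define
\[
f_n(x)=w(\log(n/x))\quad(x>0),\qquad N_n=\sum_{k=1}^nf_n(k)\ep_k,\qquad R_n=S_n-N_n .
\]
Note that $f_n(x)=0$ for $x>n$.

\begin{lemma}\label{lem:id}
Let $\ell_k=\max\{\lfloor k/q\rfloor,k+1\}$. Then
\begin{equation}\label{r}
R_n=\sum_{k=1}^nr_{n,k}X_k,\qquad\text{where}\quad
r_{n,k}=1-f_n(k)+a\sum_{j=k+1}^{\ell_k}\frac{f_n(j)}{m_j}.
\end{equation}
\end{lemma}

\begin{proof}
Since $j-m_j=\min\{\lceil qj\rceil,j-1\}$, we have $k\in\M_j$ if and only if
$k<j\le\ell_k$. Now insert \eqref{mu} into
\[
R_n=\sum_{k=1}^n(1-f_n(k))X_k+\sum_{j=2}^nf_n(j)\mu_j
\]
and collect the coefficient of $X_k$.
\end{proof}

The plan is as follows. The integrated form of \eqref{dde} says that $r_{n,k}$ becomes
zero when the sum in \eqref{r} is replaced by the corresponding integral. So $r_{n,k}$ is
the error of a Riemann sum. If $|w(t)|\le Ce^{\beta t}$ with $\beta>0$, this error is at
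most $Cn^\beta k^{-1-\beta}$, and the trivial bound $|X_k|\le 1$ gives $|R_n|\le Cn^\beta$.
We can take $\beta<1/2$ for $p<p_c$ and $\beta=1/2$ for $p=p_c$, so $R_n$ is negligible in
both central limit theorems. For $p>p_c$ we take $\beta=\rho$, and the same estimate lets
us pass to the limit in $R_n/n^\rho$ term by term.

The use of weighted sums of the $\ep_k$ with the profile $w$ is due to Hu and Xue
\cite{HX}, and our application of the martingale limit theorems follows theirs. The
interchange of sums in Lemma~\ref{lem:id} appears, for general memory distributions, in
Nakano \cite[Proposition~2.4]{Nakano}; there the weights are defined recursively so that
the remainder vanishes. Approximating a sum by a martingale is a method that goes back to
Gordin \cite{Gordin}. The series and the exponential change of variable in
Lemma~\ref{lem:w} are standard in renewal theory \cite[Chapter~XI]{Feller}, and the case
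$a\le0$ of that lemma is a continuous form of the convexity argument in
\cite[Lemma~3.1]{HX}. Our contribution is to keep the remainder \eqref{r} and to observe
that a pathwise bound on it suffices for the whole theorem.

\section{Preliminaries}\label{sec3}

For $\gamma\in\mathbb R$, let $y_\gamma$ be the fundamental solution of
$y'(t)=\gamma(y(t)-y(t-L))$, so that $w=y_{a/c}$. It exists and is unique, because the
equation is a linear ordinary differential equation on each of the successive intervals
$[jL,(j+1)L]$. Integrating, we see that $y_\gamma$ is also the only locally bounded
measurable function that vanishes on $(-\infty,0)$ and satisfies
\begin{equation}\label{int}
y_\gamma(t)=1+\gamma\int_{t-L}^ty_\gamma(s)\,ds,\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item[$(1)$] If $p<p_c$, there is $\beta\in(0,1/2)$ such that $|w(t)|\le Ce^{\beta t}$
for all $t$.
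\item[$(2)$] If $p\ge p_c$, then \eqref{char} has a unique positive root $\rho$, with
$\rho=1/2$ for $p=p_c$ and $\rho\in(1/2,1)$ for $p>p_c$. The function
$v(t)=e^{-\rho t}w(t)$ is nonnegative and nondecreasing, and
\[
\lim_{t\to\infty}v(t)=\kappa:=\Big(1-\frac{aL}{c}\,q^\rho\Big)^{-1}\in(1,\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $a\le0$, which implies $p<p_c$. With $\gamma=a/c$, equation
\eqref{dde} gives
\[
w(t)=e^{\gamma t}+\int_0^t|\gamma|e^{\gamma(t-s)}w(s-L)\,ds,\qquad t\ge0 .
\]
Since $e^{\gamma t}+\int_0^t|\gamma|e^{\gamma(t-s)}ds=1$, the bound $|w|\le1$ extends
from $(-\infty,jL]$ to $(-\infty,(j+1)L]$ for each $j\ge0$. Thus (1) holds with
$\beta=1/4$.

From now on let $a>0$. Let $T_j$ be a sum of $j$ independent uniform variables on $[0,L]$,
with $T_0=0$. For $\gamma>0$ and $z>0$ we claim that
\begin{equation}\label{series}
y_\gamma(t)=\sum_{j=0}^\infty(\gamma L)^j\,\PP(T_j\le t)
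\le e^{zt}\sum_{j=0}^\infty\Big(\gamma\int_0^Le^{-zs}ds\Big)^j .
\end{equation}
The inequality follows from $\PP(T_j\le t)\le e^{zt}\E e^{-zT_j}$. Taking $z$ large shows
that the first series is locally bounded in $t$. It vanishes for $t<0$, and it solves
\eqref{int} because $L\,\PP(T_{j+1}\le t)=\int_{t-L}^t\PP(T_j\le s)\,ds$. This proves
the claim.

The function
\[
\phi(z)=\frac ac\int_0^Le^{-zs}ds=\frac{a(1-q^z)}{cz},\qquad z>0,
\]
is continuous and strictly decreasing, and for $z>0$ equation \eqref{char} reads
$\phi(z)=1$. Moreover,
\[
\phi(1/2)=\frac{2a}{1+\sqrt q}=\frac{2p-1}{2p_c-1},\qquad \phi(1)=a<1 .
\]
If $p<p_c$, then $\phi(\beta)<1$ for some $\beta\in(0,1/2)$, and \eqref{series} yields
$0\le w(t)\le e^{\beta t}/(1-\phi(\beta))$. This completes the proof of (1).

If $p\ge p_c$, the two values of $\phi$ give the assertions about $\rho$. Set
$\gamma=aq^\rho/c$. By \eqref{char} we have $a/c-\rho=\gamma$, so \eqref{dde} becomes
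$v'(t)=\gamma(v(t)-v(t-L))$. Hence $v=y_\gamma$. Since $q^\rho<e^{-\rho s}$ for
$0\le s<L$, we have $\gamma L<\phi(\rho)=1$. The first series in \eqref{series} now shows
that $v$ is nonnegative and increases to $\sum_{j\ge0}(\gamma L)^j=\kappa$.
\end{proof}

For $p<p_c$ we fix $\beta$ as in Lemma~\ref{lem:w}(1), and for $p\ge p_c$ we set
$\beta=\rho$. In every case $\beta\in(0,1)$ and
\begin{equation}\label{fbound}
|f_n(x)|\le C(n/x)^\beta,\qquad x>0 .
\end{equation}

\begin{lemma}\label{lem:r}
For $1\le k\le n$ we have $|r_{n,k}|\le Cn^\beta k^{-1-\beta}$. In particular,
$|R_n|\le Cn^\beta$ on every path.
\end{lemma}

\begin{proof}
Put $\ell=\min\{\ell_k,n\}$ and $h=\min\{k/q,n\}$. Both lie in $[k,n]$, and
$|\ell-h|\le1$. Taking $t=\log(n/k)$ and $s=\log(n/x)$ in \eqref{int} gives
$f_n(k)=1+a\int_k^hf_n(x)(cx)^{-1}dx$. Therefore
\begin{equation}\label{riemann}
r_{n,k}=a\sum_{j=k+1}^{\ell}\int_{j-1}^j\Big(\frac{f_n(j)}{m_j}-\frac{f_n(x)}{cx}\Big)dx
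+a\int_h^\ell\frac{f_n(x)}{cx}\,dx .
\end{equation}
Let $H=(n/k)^\beta$. On $[k,n]$ the function $f_n$ is continuous and $|f_n|\le CH$. By
\eqref{dde} and \eqref{fbound},
\[
|f_n'(x)|=\frac{|a|}{cx}\,|f_n(x)-f_n(x/q)|\le\frac{CH}k,\qquad x\in(k,n),\ x\ne qn .
\]
Also $|m_j-cj|\le1$ and $m_j\ge cj/2$. Hence, for $k<j\le\ell$ and $x\in[j-1,j]$,
\[
\Big|\frac{f_n(j)}{m_j}-\frac{f_n(x)}{cx}\Big|
\le|f_n(j)|\,\frac{|cx-m_j|}{cx\,m_j}+\frac{|f_n(j)-f_n(x)|}{cx}\le\frac{CH}{k^2}.
\]
The sum in \eqref{riemann} has at most $k/q$ terms, and the last integral is at most
$CH/k$ in absolute value. So $|r_{n,k}|\le CH/k$. The bound on $R_n$ follows from
\eqref{r}, since $|X_k|=1$ and $\sum_kk^{-1-\beta}<\infty$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $B_n=(\sum_{k=1}^nf_n^2(k))^{1/2}$.
\begin{enumerate}
\item[$(1)$] If $p<p_c$, then $B_n^2/n\to\sigma^2(c,p)\in(0,\infty)$.
\item[$(2)$] If $p=p_c$, then $B_n^2/(n\log n)\to\sigma_c^2\in(0,\infty)$.
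\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{fbound} we have $f_n^2(\lceil nx\rceil)\le Cx^{-2\beta}$, where $2\beta<1$.
Dominated convergence gives
\[
\frac{B_n^2}n=\int_0^1f_n^2(\lceil nx\rceil)\,dx
\longrightarrow\int_0^1w^2(-\log x)\,dx=\sigma^2(c,p)<\infty .
\]
The limit is positive because $w$ is continuous on $[0,\infty)$ and $w(0)=1$.

(2) Here $f_n^2(k)=(n/k)v^2(\log(n/k))$. Since $v$ increases to $\kappa$, for each $T>0$,
\[
v^2(T)\sum_{1\le k\le ne^{-T}}\frac1k\le\frac{B_n^2}n\le\kappa^2\sum_{k=1}^n\frac1k .
\]
Divide by $\log n$, let $n\to\infty$, and then let $T\to\infty$. The limit is $\kappa^2$.
As $a=(1+\sqrt q)/2$ and $\rho=1/2$, we have $\kappa^{-1}=1-(q+\sqrt q)L/(2c)$, that is,
$\kappa^2=\sigma_c^2$.
\end{proof}

\section{Proof of main result}\label{sec4}

We use the following two standard facts.
\begin{enumerate}
\item[(A)] For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be martingale differences with
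respect to $(\F_k)$. Suppose that $|\xi_{n,k}|\le\delta_n$ for constants $\delta_n\to0$,
and that $\sum_k\E(\xi_{n,k}^2\mid\F_{k-1})\to1$ in probability. Then
$\sum_k\xi_{n,k}\xrightarrow{d}N(0,1)$. This is a special case of
\cite[Corollary~3.1]{HH}.
\item[(B)] A martingale $(M_n)$ that is bounded in $L^2$ converges a.s., and
$\sup_n|M_n|\in L^2$; see \cite[Section~4.4]{Durrett}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\le p_c$. Lemma~\ref{lem:B} shows that $n^\beta=o(B_n)$ and $B_n=o(n)$. By the
orthogonality of the $\ep_k$ and Lemma~\ref{lem:r}, $\|S_n\|_2\le B_n+Cn^\beta=o(n)$. So
\eqref{mu} gives
\begin{equation}\label{mu0}
\|\mu_k\|_2\le\frac2{m_k}\max_{i<k}\|S_i\|_2\longrightarrow0 .
\end{equation}
Set $\xi_{n,k}=f_n(k)\ep_k/B_n$. By \eqref{fbound}, $|\xi_{n,k}|\le Cn^\beta/B_n\to0$.
Furthermore, for every integer $K\ge1$,
\[
\E\Big|1-\sum_{k=1}^n\E(\xi_{n,k}^2\mid\F_{k-1})\Big|
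=\frac1{B_n^2}\sum_{k=1}^nf_n^2(k)\,\E\mu_k^2
\le\frac{CKn^{2\beta}}{B_n^2}+\sup_{k>K}\E\mu_k^2 .
\]
Letting $n\to\infty$ and then $K\to\infty$, we see from \eqref{mu0} that the left side
tends to $0$. Thus $N_n/B_n\xrightarrow{d}N(0,1)$ by (A). Since
$|R_n|/B_n\le Cn^\beta/B_n\to0$, also $S_n/B_n\xrightarrow{d}N(0,1)$. Together with
Lemma~\ref{lem:B}, this proves (1) and (2).

Now let $p>p_c$. The assertions about $\rho$ are contained in Lemma~\ref{lem:w}, and
\begin{equation}\label{scale}
n^{-\rho}f_n(k)=k^{-\rho}v(\log(n/k)).
\end{equation}
The martingale $M_n=\sum_{k=1}^nk^{-\rho}\ep_k$, with $M_0=0$, is bounded in $L^2$ because
$2\rho>1$. By (B) it has an a.s.\ limit $M_\infty$, and $M^*=\sup_n|M_n|\in L^2$. Let $\nu$
be the measure on $[0,\infty)$ with $\nu([0,t])=v(t)$; its total mass is $\kappa$. By
\eqref{scale} and dominated convergence,
\begin{equation}\label{Nlim}
\frac{N_n}{n^\rho}=\sum_{k=1}^n\frac{\ep_k}{k^\rho}\int I(k\le ne^{-t})\,\nu(dt)
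=\int M_{\lfloor ne^{-t}\rfloor}\,\nu(dt)\longrightarrow\kappa M_\infty\quad\text{a.s.}
\end{equation}
For fixed $k$, the sum defining $r_{n,k}$ has a fixed finite range. So by \eqref{scale},
\[
\frac{r_{n,k}}{n^\rho}\longrightarrow
r_k:=\kappa\Big(a\sum_{j=k+1}^{\ell_k}\frac{j^{-\rho}}{m_j}-k^{-\rho}\Big).
\]
Lemma~\ref{lem:r} gives the summable bound $n^{-\rho}|r_{n,k}|\le Ck^{-1-\rho}$. Hence
$R_n/n^\rho\to\sum_kr_kX_k$ on every path, again by dominated convergence. Consequently,
\begin{equation}\label{W}
\frac{S_n}{n^\rho}\longrightarrow
W:=\kappa\sum_{k=1}^\infty\frac{\ep_k}{k^\rho}+\sum_{k=1}^\infty r_kX_k\quad\text{a.s.}
\end{equation}
Finally, \eqref{Nlim} and Lemma~\ref{lem:r} show that
$|S_n|/n^\rho\le\kappa M^*+C\in L^2$, so the convergence holds in $L^2$ as well. This
proves (3).
\end{proof}

\begin{rem}\label{nondeg}
The limit $W$ is not a.s.\ constant. Indeed, for $p>p_c$ we have
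$\|S_n\|_2=O(n^\rho)=o(n)$, so \eqref{mu0} remains true. Now $\E(X_j\ep_k)=0$ for $j<k$,
while $|\E(X_j\ep_k)|=|\E(\mu_j\ep_k)|\le\|\mu_j\|_2$ for $j>k$. Since
$|r_j|\le Cj^{-1-\rho}$, formula \eqref{W} gives
\[
\big|k^\rho\,\E(W\ep_k)-\kappa(1-\E\mu_k^2)\big|
\le\frac Ck+C\sup_{j>k}\|\mu_j\|_2\longrightarrow0 .
\]
Thus $\E(W\ep_k)>0$ for large $k$, although $\E\ep_k=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AE} R. Aguech and M. El Machkouri, Gaussian fluctuations of the elephant random
walk with gradually increasing memory, \emph{J. Phys. A} \textbf{57} (2024), 065203.

\bibitem{BB} E. Baur and J. Bertoin, Elephant random walks and their connection to
P\'olya-type urns, \emph{Phys. Rev. E} \textbf{94} (2016), 052134.

\bibitem{BenAri} I. Ben-Ari, J. Green, T. Meredith, H. Panzo and X. Tan, Finite-memory
elephant random walk and the central limit theorem for additive functionals,
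\emph{Braz. J. Probab. Stat.} \textbf{35} (2021), 242--262.

\bibitem{Bercu} B. Bercu, A martingale approach for the elephant random walk,
\emph{J. Phys. A} \textbf{51} (2018), 015201.

\bibitem{CGS} C. F. Coletti, R. Gava and G. M. Sch\"utz, Central limit theorem and related
results for the elephant random walk, \emph{J. Math. Phys.} \textbf{58} (2017), 053303.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge
University Press, 2019.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes,
\emph{Soviet Math. Dokl.} \textbf{10} (1969), 1174--1176.

\bibitem{GS21} A. Gut and U. Stadtm\"uller, Variations of the elephant random walk,
\emph{J. Appl. Probab.} \textbf{58} (2021), 805--829.

\bibitem{GS22} A. Gut and U. Stadtm\"uller, The elephant random walk with gradually
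increasing memory, \emph{Statist. Probab. Lett.} \textbf{189} (2022), 109598.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application},
Academic Press, 1980.

\bibitem{HX} Z. Hu and S. Xue, The elephant random walk with proportionally growing recent
memory, arXiv:2611.17664 (2026).

\bibitem{Nakano} Y. Nakano, Elephant random walks and fractional Brownian motions,
arXiv:2612.01525 (2026).

\bibitem{ST} G. M. Sch\"utz and S. Trimper, Elephants can always remember: exact
long-range memory effects in a non-Markovian random walk, \emph{Phys. Rev. E} \textbf{70}
(2004), 045101.

\end{thebibliography}

\end{document}
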